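# The Number of Always Informative Securities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many securities a prediction market needs to reveal the likelihood of some events of interest, whatever the traders' signal structure. Chen, Ruberry, and Vaughan gave a lower bound for a single event. We treat every family of events. Suppose there are $N$ states, the events have rank $q$, and the largest set of states that the events cannot tell apart has size $a$. Then the number of securities required lies between $\min(N-a,\lfloor N/2\rfloor)$ and $\min(N-a,\lfloor (N+q-1)/2\rfloor)$, and both bounds are attained. We find the exact number for a single event, for any mutually exclusive events, and for two standard combinatorial markets. In general the bounds differ by at most $q/2$, and no polynomial-time estimate improves on this error by more than a constant factor unless P = NP.

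## 1 INTRODUCTION

The designer of a prediction market usually knows which events she wants to forecast, but not who will trade or what the traders will know. She would therefore like securities that are *always informative*. For every signal structure, their prices should aggregate the traders' information and determine the likelihood of her events.

Chen, Ruberry, and Vaughan [5] introduced this requirement. They showed that only complete markets meet it when all events are of interest, and that a single event $E$ requires at least $\min(|E|,|\bar E|)-1$ linearly independent securities. Most markets fall between these two cases.

**Example 1.** *Six horses run a race, and the states are the $720$ finishing orders. A designer wants each horse's chance of winning. The bound of [5], applied to one horse, says that she needs at least $119$ securities, while a complete market uses $719$. We show that she needs exactly $362$. To learn the likelihood of all fifteen head-to-head outcomes instead, she needs exactly $360$.*

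Our results concern the smallest always informative market for an arbitrary family of events.

- In Sections 5.1–5.3, we determine its size up to an additive error of half the number of events. For a single event the answer is exactly $\min(|E|,|\bar E|)$. The upper bound gives the exact worst case for every number of states and every rank.
- In Section 5.4, we give an exact formula for mutually exclusive events. A single event and a complete market are its two extreme cases.
- In Section 5.5, we show that estimating the size to within a small constant times the rank is NP-hard. So unless P = NP, no efficiently computable formula covers every family.

## 2 RELATED WORK

Following Aumann [2], Geanakoplos and Polemarchakis [8] showed that agents who exchange posteriors reach agreement, though possibly without pooling their information. Ostrovsky [9], building on DeMarzo and Skiadas [6], identified separability as the condition under which a market aggregates information in equilibrium.

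The closest work is that of Chen, Ruberry, and Vaughan [5], whose model we use and whose Theorem 4 we strengthen. Galanis and Mikhalishchev [7] classified the single securities that are separable under every signal structure whose join consists of singletons. Such securities take at most three values, and Corollary 3 gives a counterpart for any number of securities. The two-trader construction in Lemma 1 adapts those in [5, 7, 8].

The geometric fact behind Lemma 4 is a case of the Tverberg–Vrećica conjecture [10] that was proved by Vrećica [11]. We need it only for sets separated by a hyperplane, and we give a short proof for that case. We also use standard facts about the dimension of semialgebraic sets [4]. Semialgebraic maps do not increase dimension, and the dimension of a set is at most that of its image plus that of its largest fiber.

## 3 THE MODEL

### 3.1 Traders and Securities

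Let $\Omega$ be a set of $N$ states. A *signal structure* $\Pi=(\Pi_1,\dots,\Pi_n)$ is any finite list of partitions of $\Omega$. In state $\omega$, trader $i$ observes the element $\Pi_i(\omega)$ containing $\omega$. The sets $\Pi(\omega)=\bigcap_i\Pi_i(\omega)$ form the *join* of $\Pi$.

A set of $m$ securities is a map $\mathbf X:\Omega\to\mathbb R^m$. We call $\mathrm E_P[\mathbf X]$ the *price* of a distribution $P$. Distributions are *disjoint* if their supports are pairwise disjoint. The next two definitions are from [5].

**Definition 1** (Separability). *$\mathbf X$ is non-separable under $\Pi$ if there are a distribution $P$ and a vector $v$ such that $\mathrm E_P[\mathbf X\mid\Pi_i(\omega)]=v$ for all $i$ and all $\omega$ in the support of $P$, while $\mathrm E_P[\mathbf X\mid\Pi(\omega)]\ne v$ for some such $\omega$. Otherwise it is separable. It is always separable if it is separable under every $\Pi$.*

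**Definition 2** (Informativeness). *$\mathbf X$ distinguishes a family of events $\mathcal E$ under $\Pi$ if any two distributions that have the same price, and are each supported within an element of the join, agree on every event in $\mathcal E$. It is always informative on $\mathcal E$ if it is always separable and distinguishes $\mathcal E$ under every $\Pi$.*

### 3.2 Events of Interest

Let $m^*(\mathcal E)$ be the least number of securities that are always informative on $\mathcal E$. Dropping a security that is an affine function of the others affects neither definition. Lower bounds on $m^*$ therefore also bound the number of linearly independent securities.

Let $\mathbf Y=(1_E)_{E\in\mathcal E}$. The *rank* $q$ of $\mathcal E$ is the dimension of the affine hull of $\mathbf Y(\Omega)$, so $q\le|\mathcal E|$. An *atom* is a maximal set of states on which $\mathbf Y$ is constant, and $a$ is the size of the largest atom.

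## 4 AGGREGATION

We first restate informativeness geometrically. Let
$$K(\mathbf X)=\Big\{f\in\mathbb R^\Omega:\ \sum_\omega f(\omega)=0,\ \ \sum_\omega f(\omega)\mathbf X(\omega)=0\Big\}.$$
Then $\dim K(\mathbf X)\ge N-1-m$. Conversely, every space $K$ of zero-sum vectors equals $K(\mathbf X)$ for some set of $N-1-\dim K$ securities. We write
$$K_0=K(\mathbf Y),\qquad \kappa=\dim K_0=N-1-q.$$

A *dependency* of $\mathbf X$ is a nonzero element of $K(\mathbf X)$. Its positive and negative parts, once normalized, are disjoint distributions with a common price. We call this price its *Radon point*.

**Definition 3** (Crossing). *A crossing of $\mathbf X$ consists of four disjoint distributions $P_1,\dots,P_4$ with prices $v+t_iu$, where $u\neq0$ and $t_1\le t_2<0<t_3\le t_4$.*

**Lemma 1.** *(a) $\mathbf X$ distinguishes $\mathcal E$ under every $\Pi$ if and only if $K(\mathbf X)\subseteq K_0$, that is, if and only if $\mathbf Y$ is an affine function of $\mathbf X$.*

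*(b) $\mathbf X$ is always separable if and only if it has no crossing.*

*Proof.* (a) The inclusion says that any two distributions with the same price agree on $\mathcal E$. This is sufficient for every $\Pi$, and it is necessary when the join is $\{\Omega\}$. The second form follows by taking orthogonal complements.

(b) Given a crossing, extend the four supports to a partition $C_1,\dots,C_4$ of $\Omega$. Take the prior proportional to $\sum_iP_i/|t_i|$, and let
$$\Pi_1=\{C_1\cup C_3,\ C_2\cup C_4\},\qquad \Pi_2=\{C_1\cup C_4,\ C_2\cup C_3\}.$$
The conditional expectation is $v$ on every signal. On the element $C_i$ of the join it is $v+t_iu\ne v$.

Conversely, let $\Pi,P,v$ witness non-separability, and put $w(A)=\sum_{\omega\in A}P(\omega)(\mathbf X(\omega)-v)$. Then $w$ vanishes on $\Omega$ and on every signal, but not on some intersection of signals. Hence there are sets $A,B$ with $w(A)=w(B)=0$ and $u=w(A\cap B)\ne0$. On the sets $A\setminus B$, $B\setminus A$, $A\cap B$, and $\Omega\setminus(A\cup B)$, the values of $w$ are $-u,-u,u,u$. Conditioning $P$ on these four sets gives a crossing. $\square$

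**Lemma 2.** *(a) If $\mathbf X$ is always separable, then dependencies with disjoint supports have the same Radon point.*

*(b) If all dependencies of $\mathbf X$ have the same Radon point, then $\mathbf X$ is always separable.*

*Proof.* (a) Otherwise their four normalized parts form a crossing.

(b) In a crossing, $P_2$ has the same price as a mixture of $P_1$ and $P_3$, and $P_3$ has the same price as a mixture of $P_2$ and $P_4$. This gives two different Radon points. $\square$

## 5 SECURITY DESIGN

### 5.1 Always Informative Securities

Our main result holds for every family of events.

**Theorem 1.** *Every family $\mathcal E$ satisfies*
$$\min\Big(N-a,\ \Big\lfloor \frac N2\Big\rfloor\Big)\ \le\ m^*(\mathcal E)\ \le\ \min\Big(N-a,\ \Big\lfloor \frac{N+q-1}2\Big\rfloor\Big).$$

For a single event, $q\le 1$ and $N-a=\min(|E|,|\bar E|)\le\lfloor N/2\rfloor$, so the bounds coincide.

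**Corollary 1.** *For every event $E$, $m^*(\{E\})=\min(|E|,|\bar E|)$.*

The upper bound $N-a$ comes from the following design.

**Lemma 3.** *If $p$ disjoint distributions agree on every event in $\mathcal E$, then $m^*(\mathcal E)\le N-p$. In particular, $m^*(\mathcal E)\le N-a$.*

*Proof.* Call the distributions $Q_1,\dots,Q_p$. Their differences span a subspace of $K_0$ of dimension $p-1$. Choose $N-p$ securities $\mathbf X$ with $K(\mathbf X)$ equal to this subspace. The $Q_i$ then share one price. The normalized positive part of any dependency is a mixture of the $Q_i$, so that price is the only possible Radon point. Lemmas 1(a) and 2(b) show that $\mathbf X$ is always informative. For the last claim, use the point masses on a largest atom. $\square$

**Corollary 2.** *Suppose $\mathcal E$ is nonempty and the states can be paired so that every event contains exactly one state of each pair. Then $m^*(\mathcal E)=N/2$.*

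*Proof.* Apply Lemma 3 to the uniform distributions on the pairs. Since $a\le N/2$, Theorem 1 gives the matching lower bound. $\square$

Thus forecasting each of $k$ binary outcomes on $\Omega=\{0,1\}^k$ takes exactly $2^{k-1}$ securities. Forecasting all pairwise comparisons in a ranking of $k\ge2$ candidates takes exactly $k!/2$. These families attain the lower bound of Theorem 1.

### 5.2 The Lower Bound

We use two obstructions, one topological and one linear.

**Lemma 4.** *Let $\mathbf X$ be an always separable set of $m$ securities. If $S,T\subseteq\Omega$ and the convex hulls of $\mathbf X(S)$ and $\mathbf X(T)$ are disjoint, then $\min(|S|,|T|)\le m$.*

*Proof.* Suppose not, and shrink the sets so that $|S|=|T|=m+1$. The hulls are nonempty and disjoint, so $m\ge1$. There is a vector $e$ with $\langle e,x-y\rangle>0$ for all $x$ in the first hull and $y$ in the second. It suffices to find four disjoint distributions with collinear prices, two on $S$ and two on $T$. The vector $e$ strictly separates the two pairs of prices, so these distributions form a crossing.

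Assume first that the payoff vectors on $S$ are affinely independent, and likewise on $T$. For each $u\ne0$ there is a unique zero-sum $f\in\mathbb R^S$ with $\sum f(\omega)\mathbf X(\omega)=u$. Let $P_u^+$ and $P_u^-$ be its normalized positive and negative parts. They depend continuously on $u$, and their prices differ by a multiple of $u$. Define $Q_u^\pm$ on $T$ in the same way, and put
$$g(u)=\mathrm E_{P_u^+}[\mathbf X]-\mathrm E_{Q_u^+}[\mathbf X].$$
Since $\langle e,g(u)\rangle>0$, the map $g/\|g\|$ sends the closed hemisphere $\{u:\|u\|=1,\ \langle e,u\rangle\ge0\}$ continuously into itself. By Brouwer's theorem it has a fixed point $u$. The prices of $P_u^\pm$ and $Q_u^\pm$ then lie on one line with direction $u$.

In general, approximate $\mathbf X$ by maps that are affinely independent on $S$ and on $T$, and take a convergent subsequence of the resulting quadruples. Disjointness and collinearity are closed conditions, so the limit is the required quadruple for $\mathbf X$. $\square$

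**Corollary 3.** *An always separable set of $m$ securities has at most $2m+1$ distinct payoff vectors, and this is best possible.*

*Proof.* Any $2m+2$ distinct points can be split into equal halves by a hyperplane that contains none of them, contradicting Lemma 4. For the $2m+1$ payoff vectors $0,\pm e_1,\dots,\pm e_m$, every Radon point is $0$, so Lemma 2(b) applies. $\square$

**Lemma 5.** *If $m$ securities $\mathbf X$ are always informative on $\mathcal E$ and have a dependency supported in one atom, then $m\ge N-a$.*

*Proof.* Let $A$ be the atom and $v$ the Radon point. The number of events on which a state differs from the states of $A$ is an affine function of $\mathbf Y$, and hence of $\mathbf X$. It vanishes on $A$, so it can be written as $\langle e,\mathbf X(\omega)-v\rangle$. It is positive outside $A$.

We claim that the vectors $\mathbf X(\omega)-v$, for $\omega\notin A$, are linearly independent. A nonzero relation $g$ among them, with positive and negative parts $g^+,g^-\ge0$, would give
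$$u:=\sum g^+(\omega)(\mathbf X(\omega)-v)=\sum g^-(\omega)(\mathbf X(\omega)-v).$$
Taking inner products with $e$ shows that $g^+$, $g^-$, and $u$ are all nonzero. So two disjoint distributions outside $A$ have prices on the open ray from $v$ in direction $u$. Together with the two distributions in $A$ of price $v$, they form a crossing. This proves the claim, and $m\ge N-|A|\ge N-a$. $\square$

*Proof of the lower bound in Theorem 1.* Let $\mathbf X$ be always informative. If two states have the same payoff vector, they lie in one atom and support a dependency, so $m\ge N-a$. Otherwise Corollary 3 gives $N\le2m+1$, so $m\ge\lfloor N/2\rfloor$. $\square$

### 5.3 The Upper Bound

We offer $q$ indicators that determine $\mathbf Y$ affinely, together with $d$ further securities $\mathbf Z:\Omega\to\mathbb R^d$. This market distinguishes $\mathcal E$. Since $q+\lfloor\kappa/2\rfloor=\lfloor(N+q-1)/2\rfloor$, we must show that $d=\lfloor\kappa/2\rfloor$ further securities can remove all crossings.

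Write $Mf=\sum_\omega f(\omega)(1,\mathbf Y(\omega))$, so that $K_0=\ker M$. For $C\subseteq\Omega$, let $K_0(C)$ consist of the vectors of $K_0$ supported on $C$, and let $\nu(C)=\dim K_0(C)$. We regard the restriction $f|_C$ as a vector that is zero outside $C$. We say that $\mathbf Z$ *annihilates* $f$ if $\sum f(\omega)\mathbf Z(\omega)=0$.

**Definition 4** (Bad planes). *A bad plane is a two-dimensional subspace of $K_0$ contained in the span of four disjoint distributions $P_1,\dots,P_4$, called its witnesses. It is exceptional with center $v$ if the witnesses, with supports $C_1,\dots,C_4$, can be chosen so that*

1. *$\mathrm E_{P_i}[\mathbf Y]=v$ for each $i$, and*
2. *every $f\in K_0$ is supported on $\bigcup_iC_i$ and satisfies $\sum_{\omega\in C_i}f(\omega)(\mathbf Y(\omega)-v)=0$ for each $i$.*

Four points are collinear exactly when their affine relations form a space of dimension at least two. So if $\mathbf Z$ annihilates no bad plane, the market has no crossing.

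**Lemma 6.** *Let $\mathcal L$ be a semialgebraic set of planes in $K_0$ with $\dim\mathcal L<2d$. Almost every $\mathbf Z$ annihilates no plane in $\mathcal L$, and no nonzero vector of any $K_0(C)$ with $\nu(C)\le d$.*

*Proof.* Annihilating a given plane imposes $2d$ independent linear conditions on $\mathbf Z$. The pairs $(L,\mathbf Z)$ in which $\mathbf Z$ annihilates $L\in\mathcal L$ therefore form a set of dimension less than $dN$. Its projection to $\mathbb R^{dN}$ has measure zero. For the second claim, almost every linear map from a space of dimension at most $d$ to $\mathbb R^d$ is injective, and there are finitely many sets $C$. $\square$

**Lemma 7.** *The bad planes form a semialgebraic set of dimension at most $\kappa-1$. Those that are not exceptional lie in a semialgebraic set of dimension at most $\kappa-2$.*

*Proof.* Let $L$ be a bad plane. Each state defines an evaluation functional on $L$. Discard the states whose functional is zero, and group the others into *classes* of proportional functionals. Each class is a union of supports of witnesses, so there are $j\in\{2,3,4\}$ classes $C_1,\dots,C_j$. There are finitely many choices of classes, and the bad planes with given classes form a semialgebraic set. Fix a choice that occurs, and let $C=\bigcup_iC_i$.

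If $j=2$, then $L$ is spanned by a vector of $K_0(C_1)$ and a vector of $K_0(C_2)$. These planes form a set of dimension at most $\nu(C_1)+\nu(C_2)-2\le\kappa-2$.

Now let $j\ge3$. In suitable coordinates on $L$, the functionals of the classes are multiples of
$$c_1=(1,0),\quad c_2=(0,1),\quad c_3=(1,1),\quad c_4=(1,\lambda).$$
Here $\lambda\notin\{0,1\}$ is their cross-ratio, and $c_4$ is omitted if $j=3$. Thus
$$L=\Big\{\sum_i\langle\ell,c_i\rangle f_i:\ \ell\in\mathbb R^2\Big\}$$
for some vectors $f_i$ supported on $C_i$. Let $H_\lambda$ be the linear space of all tuples $(f_i)$, with $f_i$ supported on $C_i$, for which this set lies in $K_0$. Let $h=\max_\lambda\dim H_\lambda$. Rescaling a tuple does not change its plane, so the planes with these classes form a set of dimension at most
$$h-1\ \text{ if } j=3\text{ or only one }\lambda\text{ occurs},\qquad h\ \text{ otherwise}.\tag{1}$$

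To bound $h$, fix $i$ and a nonzero $\ell$ orthogonal to $c_i$. The map $(f_t)\mapsto\sum_t\langle\ell,c_t\rangle f_t$ sends $H_\lambda$ into $K_0(C\setminus C_i)$. A tuple in its kernel has $f_t=0$ for $t\ne i$ and $f_i\in K_0(C_i)$. Hence
$$h\le\nu(C_i)+\nu(C\setminus C_i)=\nu(C)-\dim R_i,\qquad R_i:=\{M(f|_{C_i}):f\in K_0(C)\}.\tag{2}$$
The equality holds because the kernel of $f\mapsto M(f|_{C_i})$ on $K_0(C)$ is $K_0(C_i)\oplus K_0(C\setminus C_i)$.

If $C_i$ is the support of a single witness $P$, then $R_i$ contains $MP\ne0$. Some class is of this kind, so $h\le\kappa-1$. By (1), this proves the first claim. It also proves the second unless $j=4$ and $h=\kappa-1$.

In that case each $C_i$ is the support of a witness $P_i$, and (2) forces $\nu(C)=\kappa$ and $\dim R_i=1$ for all $i$. So $R_i$ is spanned by $(1,v_i)$, where $v_i=\mathrm E_{P_i}[\mathbf Y]$. In particular, the $v_i$ depend only on the classes. If they are all equal, every bad plane with these classes is exceptional. If they are not, the space $\{\alpha\in\mathbb R^4:\sum_i\alpha_i(1,v_i)=0\}$ has dimension at most two, so it equals $\{\alpha:\sum_i\alpha_iP_i\in L\}$. The cross-ratio of the four coordinate functionals on this space determines $\lambda$. Only one $\lambda$ occurs, and (1) gives dimension at most $\kappa-2$. $\square$

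These two lemmas suffice when $\kappa$ is even. When $\kappa$ is odd, we must also remove the exceptional planes.

Consider an exceptional plane with center $v$. Since $P_i-P_k\in K_0$, the set $C=\bigcup_iC_i$ is exactly the set of states at which $K_0$ does not vanish identically. It is therefore the same for all exceptional planes. The space
$$K^v=\Big\{f:\sum_\omega f(\omega)(\mathbf Y(\omega)-v)=0\Big\}=K_0\oplus\mathbb RP_1$$
has dimension $\kappa+1$, is supported on $C$, and is closed under restriction to each $C_i$. It follows that the spaces $V_i=\operatorname{span}\{\mathbf Y(\omega)-v:\omega\in C_i\}$ form a direct sum.

**Lemma 8.** *If two exceptional planes, with supports $(C_i)$ and $(C'_j)$, have different centers, then $C\setminus C_i$ and $C\setminus C'_j$ are disjoint for some $i,j$.*

*Proof.* Use primes for the second plane. The vector
$$y_j=\sum_{\omega\in C_j'}P_i(\omega)(\mathbf Y(\omega)-v')\in V_j'$$
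does not depend on $i$, by condition 2 of Definition 4 applied to $P_i-P_k$. Also $\sum_jy_j=v-v'\neq0$, and
$$y_j-P_i(C_j')(v-v')=\sum_{\omega\in C_j'}P_i(\omega)(\mathbf Y(\omega)-v)\in V_i.\tag{3}$$
For fixed $j$, the four vectors in (3) lie in a space of dimension at most two. The $V_i$ form a direct sum, so one of the four is zero. Thus every $y_j$ is a multiple of $v-v'$.

The $V_j'$ also form a direct sum, so exactly one $y_j$ is nonzero, and it equals $v-v'$. For this $j$, (3) gives $(1-P_i(C_j'))(v-v')\in V_i$ for every $i$. Hence $C_i\subseteq C_j'$ for all but at most one $i$, which is the claim. $\square$

*Proof of the upper bound in Theorem 1.* Lemma 3 gives $m^*\le N-a$. Let $d=\lfloor\kappa/2\rfloor$. If $\kappa=2d$, Lemmas 6 and 7 finish the proof, so let $\kappa=2d+1$.

Call an exceptional plane *live* if $\nu(C\setminus C_i)\ge d+1$ for all $i$. For each $i$, an exceptional plane contains a nonzero vector supported on $C\setminus C_i$. By Lemmas 6 and 7, almost every $\mathbf Z$ therefore annihilates no bad plane other than live ones. If there are none, we are done. Otherwise it suffices to find a nonempty open set of $\mathbf Z$ that annihilate no live plane.

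All live planes have the same center $v$, since otherwise Lemma 8 gives $\kappa\ge2d+2$. The sets $D\subseteq C$ such that $K^v$ is closed under restriction to $D$ form a Boolean algebra. Let $D_1,\dots,D_p$ be its minimal nonempty members. The support of each witness of a live plane is a union of these sets.

The space $K^v$ is the direct sum of its restrictions to the $D_t$. Each summand contains a distribution, obtained by conditioning a witness on $D_t$. Hence $p\le\dim K^v=2d+2$. If $p=2d+2$, Lemma 3 applied to these distributions gives $m^*\le N-\kappa-1=q$, and we are done.

Suppose instead that $p\le2d+1$. Apply Lemmas 6 and 7 to a space of $p$ states with no events, where the bad planes form a set of dimension at most $p-2<2d$. This gives $z_1,\dots,z_p\in\mathbb R^d$ such that no four disjoint distributions on $\{1,\dots,p\}$ have collinear expectations of $z$. Let $\mathbf Z_0$ equal $z_t$ on $D_t$ and zero outside $C$.

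Consider the quadruples of distributions on $C$ in which no $D_t$ receives positive mass from two members. They form a compact set, and none has collinear expectations of $\mathbf Z_0$. The same therefore holds for every $\mathbf Z$ in a neighborhood of $\mathbf Z_0$. The witnesses of a live plane form such a quadruple, so no $\mathbf Z$ in this neighborhood annihilates a live plane. $\square$

### 5.4 Mutually Exclusive Events

For mutually exclusive events we can close the gap in Theorem 1. Adding the complement of their union does not change $m^*$, so we may assume that they partition $\Omega$.

**Theorem 2.** *Let $\mathcal E$ be a partition of $\Omega$ into $k$ nonempty events of sizes $n_1,\dots,n_k$. Let $\beta=1$ if the numbers $n_i-1$ can be divided into two groups, possibly empty, with equal sums. Let $\beta=0$ otherwise. Then*
$$m^*(\mathcal E)=\min\Big(N-\max_i n_i,\ \Big\lfloor\frac{N+k-3}2\Big\rfloor+\beta\Big).$$

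*Proof.* The atoms are the events, $q=k-1$, and $\kappa=N-k$. The second term of the minimum equals $k-1+\lfloor(\kappa-1)/2\rfloor+\beta$. The space $K_0$ consists of the vectors that sum to zero on each event, so $\nu(C)$ is $|C|$ minus the number of events meeting $C$.

*Lower bound.* Let $\mathbf X$ be always informative with $k-1+d<N-a$ securities. Then $K(\mathbf X)$ has codimension at most $d$ in $K_0$, so every set with $\nu>d$ supports a dependency. By Lemma 5, no single event supports one.

Suppose that $S$ and $T$ are disjoint, at most one event meets both, and $\nu(S),\nu(T)>d$. Dependencies on $S$ and $T$ have the same Radon point by Lemma 2(a), so their four normalized parts agree on $\mathcal E$. All four must then be concentrated on the one event that meets both sets, which is impossible. So no such $S,T$ exist.

If $\beta=1$, the two groups give sets with $\nu(S)=\nu(T)=\kappa/2$ that meet no common event. Hence $d\ge\kappa/2$.

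For either value of $\beta$, suppose that $\kappa\ge2d+3$. List the states event by event. Let $S$ be an initial segment with $\nu(S)=d+1$, and let $T$ be the rest. At most one event meets both, and $\nu(T)\ge\kappa-1-\nu(S)>d$, a contradiction. Hence $d\ge\lfloor(\kappa-1)/2\rfloor$.

*Upper bound.* Theorem 1 suffices unless $\beta=0$ and $\kappa$ is even. In that case write $\kappa=2d+2$. We must show $m^*\le k-1+d$. If $a-1\ge d+2$, this follows from $m^*\le N-a$. The case $a-1=d+1$ would give $\beta=1$. So we may assume that every event $E$ has $\nu(E)\le d$.

We apply Lemma 6. We may ignore bad planes that contain a nonzero vector supported on a set with $\nu\le d$, and we show that the remaining ones form a set of dimension less than $2d$. Fix their classes as in Lemma 7.

If $j=2$, we need $\nu(C_1),\nu(C_2)\ge d+1$. But $\nu(C_1)+\nu(C_2)$ is at most $\kappa$ minus the number of events meeting both classes. So no event meets both, and the numbers $n_i-1$ of the events meeting $C_1$ sum to exactly $d+1$. This contradicts $\beta=0$.

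For $j\ge3$, call an event *mixed* if it meets at least two classes, and let $\mu$ be the number of mixed events. The equations defining $H_\lambda$ split over the events. They have rank two on a mixed event and rank one on any other event meeting $C$. Therefore
$$h=\sum_{E:\,E\cap C\ne\emptyset}(|E\cap C|-1)-\mu\ \le\ 2d+2-\mu.\tag{4}$$
If a class is the support of a single witness, some vector of the plane is positive on it. That vector sums to zero on each event, so every event meeting this class is mixed.

If $j=3$, two of the classes are supports of single witnesses, and the plane contains a nonzero vector supported on their union. This vector is not supported in one event, so $\mu\ge2$. By (1) and (4), the dimension is at most $h-1<2d$.

If $j=4$, every event meeting $C$ is mixed. Then (4) gives $h<2d$ when $\mu\ge3$, and $h\le\mu(d-1)<2d$ when $\mu\le2$. By (1), the dimension is again less than $2d$. $\square$

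**Corollary 4.** *For all $1\le q<N$, the largest value of $m^*$ over families of rank $q$ on $N$ states is exactly $\lfloor(N+q-1)/2\rfloor$.*

*Proof.* Partition $\Omega$ into $q-1$ singletons and two events of sizes $\lfloor\kappa/2\rfloor+1$ and $\lceil\kappa/2\rceil+1$. Both terms in Theorem 2 then equal $\lfloor(N+q-1)/2\rfloor$. By Theorem 1, no family of rank $q$ needs more. $\square$

### 5.5 The Complexity of Design

Chen, Ruberry, and Vaughan [5] showed that choosing the fewest informative securities from a given list is NP-hard. We show that designing always informative markets is hard even when all securities are available. Events are given as explicit lists of states.

**Theorem 3.** *There is a constant $c>0$ such that estimating $m^*(\mathcal E)$ to within an additive error of $cq$ is NP-hard.*

The proof uses a known result [1, 3]: for some $\varepsilon>0$, it is NP-hard to estimate the independence number of an $n$-vertex graph of maximum degree three to within $\varepsilon n$. It also uses a partial converse of Lemma 3.

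**Lemma 9.** *Let $\mathbf X$ be always separable, and let $U\subseteq\Omega$ be disjoint from the support of a dependency with Radon point $v$. If the vectors of $K(\mathbf X)$ supported on $U$ form a space of dimension $s\ge1$, then $U$ supports $s+1$ disjoint distributions of price $v$.*

*Proof.* Let $\mathcal Q$ be the polytope of distributions on $U$ with price $v$. By Lemma 2(a), both normalized parts of every dependency on $U$ lie in $\mathcal Q$. So $\dim\mathcal Q\ge s$, and $\mathcal Q$ has at least $s+1$ vertices.

A vertex $P$ is the only point of $\mathcal Q$ supported within the support of $P$. If $P\ne P'$ are vertices, the normalized positive and negative parts of $P-P'$ must therefore be $P$ and $P'$. Hence the vertices are disjoint. $\square$

*Proof of Theorem 3.* Take a graph of maximum degree three on $n\ge2$ vertices, and add $3n$ isolated vertices. Call the result $G=(V,F)$, and let $\alpha\ge3n+1$ be its independence number. Let $\Omega=(V\cup F)\times\{+1,-1\}$. The events are the sets $\{g=1\}$ for the following functions $g:\Omega\to\{+1,-1\}$:

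- the function $g_0(i,\sigma)=\sigma$;
- for each $i\in V\cup F$, the function $g_0$ with its signs reversed on the two states of $i$;
- for each edge $e=uw$, the function equal to $+1$ on both states of $e$, to $-1$ on the states of $u$ and $w$, and to $g_0$ elsewhere.

Let $W$ be the orthogonal complement of these functions. It consists of the vectors with $f(i,+1)=f(i,-1)=:f_i$ for all $i$ and $f_e=f_u+f_w$ for every edge $e=uw$. So $\dim W=4n$. The space $K_0$ is the zero-sum part of $W$, which gives $\kappa=4n-1$ and $q=4n+2|F|\le7n$. It suffices to prove that
$$m^*(\mathcal E)=N-\alpha,$$
since the theorem then holds with $c=\varepsilon/7$.

A distribution lies in $W$ exactly when it gives every event probability $1/2$. For each vertex $u$, the uniform distribution $Q_u$ on the states of $u$ and its incident edges lies in $W$. An independent set gives disjoint $Q_u$, so $m^*\le N-\alpha$ by Lemma 3. Conversely, every distribution in $W$ puts mass on some vertex and on all edges incident to that vertex. So $W$ contains at most $\alpha$ disjoint distributions.

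Suppose that $\mathbf X$ is always informative with fewer than $N-\alpha$ securities. Then $\dim K(\mathbf X)\ge\alpha$, and $K(\mathbf X)$ has codimension at most $n-2$ in $K_0$. For any set $J$ of isolated vertices, the vectors of $K(\mathbf X)$ supported on the states of $J$ thus form a space of dimension at least $|J|-n+1$.

Split the added vertices into sets $J_1$ and $J_2$ of sizes $n$ and $2n$. The states of $J_1$ support a dependency. Let $v$ be its Radon point. Its normalized positive part lies in $W$, and $\mathbf X$ distinguishes $\mathcal E$, so every distribution of price $v$ lies in $W$.

By Lemma 9, the states of $J_2$ support $n+2$ disjoint distributions of price $v$. Each lies in $W$, so each uses both states of every vertex it meets. Since $|J_2|=2n$, two of them use only one vertex each. They are $Q_u$ and $Q_w$ for some $u,w\in J_2$, and $Q_u-Q_w$ is a dependency with Radon point $v$.

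Vanishing on the states of $u$ and $w$ imposes at most two conditions on $K(\mathbf X)\subseteq W$. This leaves a space of dimension at least $\alpha-2\ge1$. Lemma 9 now gives $\alpha-1$ disjoint distributions of price $v$ on the remaining states. With $Q_u$ and $Q_w$, these are $\alpha+1$ disjoint distributions in $W$, a contradiction. $\square$

## 6 CONCLUSION

A designer who knows nothing about the traders' signals can offer one security for each state outside the largest atom, or about one security for every two states. The better of these designs is optimal up to half the rank of the events. For mutually exclusive events, and for families with the pairing symmetry of Corollary 2, we determined the optimum exactly.

We have not given an exact formula for every family, and Theorem 3 rules out an efficiently computable one unless P = NP. The hard instances have rank proportional to the number of states. It remains open whether $m^*$ can be computed in polynomial time when the rank is fixed.
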